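\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Oc}{\mathcal O_C}
\newcommand{\Kc}{K_C}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\LQ}{LQ_{-e}(W)}
\newcommand{\bE}{\overline{E}}
\newcommand{\tY}{\widetilde{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
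\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lagrangian embeddings of a fixed bundle]{Lagrangian embeddings of a fixed vector bundle\\ over an algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a semistable symplectic bundle of rank $2n$ and $E$ a semistable bundle of rank $n$ over a complex curve of genus $g$. Suppose that $\mu(W)-\mu(E)$ exceeds a certain absolute constant times $g+1$. We prove that $E$ occurs as a Lagrangian subbundle of $W$, and that the scheme of all such embeddings is irreducible, normal and of the expected dimension. The bound is independent of $n$. If nonsaturated embeddings are admitted, irreducibility holds above a bound of order $n(g+1)$. Both orders of growth are optimal. We also treat unstable $E$ and $W$.
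\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge0$ and a line bundle $L$ over $C$. Let $W$ be a vector bundle of rank $2n$ with a symplectic form $\omega\colon\wedge^2W\to L$. A subsheaf of rank $n$ on which $\omega$ vanishes is called \textsl{Lagrangian}, and those of degree $-e$ form the Lagrangian Quot scheme $\LQ$. Cheong, Choe and Hitching obtained the following symplectic counterpart of a theorem of Popa and Roth \cite{PR}.

\begin{theorem}[{\cite[Theorem 4.1]{CCH}}]
For each $W$ and all sufficiently large $e$, the scheme $\LQ$ is irreducible and generically smooth of the expected dimension, and its general point is a subbundle.
\end{theorem}

This does not say which bundles $E$ occur as Lagrangian subbundles of $W$, or in how many ways. The Lagrangian maps from a given $E$ to $W$ are the solutions of a large system of quadratic equations in $\Hom(E,W)$. In \cite[\S1 and \S4]{CCH}, the irreducibility of this locus is singled out as the obstacle to adapting the argument of \cite{PR}, and is left undecided. The same paper asks for effective bounds which are uniform over semistable bundles.

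Our goal is to solve the problem for a fixed $E$, with bounds of the optimal order. Write $\Lag(E,W)$ for the scheme of sheaf injections $E\to W$ with Lagrangian image, and $\Lag(E,W)^\circ$ for the open subscheme of vector bundle injections. For semistable bundles, the result is as follows.

\begin{theorem}\label{intro}
Let $W$ be any semistable symplectic bundle of rank $2n$, and $E$ any semistable bundle of rank $n$. Put $s=\mu(W)-\mu(E)$.
\begin{enumerate}
\item[(a)] If $s\ge120(g+1)$, then $E$ is isomorphic to a Lagrangian subbundle of $W$.
\item[(b)] If $s\ge10^5(g+1)$, then $\Lag(E,W)^\circ$ is an irreducible normal local complete intersection of dimension $n(n+1)s-\frac12n(3n+1)(g-1)$.
\item[(c)] If $s\ge10^5n(g+1)$, then $\Lag(E,W)$ is irreducible and reduced.
\end{enumerate}
\end{theorem}

Arbitrary bundles are treated in Theorems \ref{existence} and \ref{main}. For $g\ge2$, statements (a) and (b) fail when $s<g-1$, and the factor $n$ in (c) is necessary (Proposition \ref{sharp}). As a consequence of (b), the symplectic extensions of a single bundle $E$ exhaust all semistable symplectic bundles, and the classifying map is flat with irreducible fibers (Corollary \ref{flat}). For $g \ge 2$, the dimension of this extension space can be taken within an absolute factor of that of the moduli space.

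Earlier results known to us let the subbundle vary, or fix only its determinant. Holla \cite{Ho}, using methods of Harder, proved irreducibility for spaces of parabolic reductions of large degree. The fibers of the determinant, or Abel, map were studied by de Jong, He and Starr \cite{dJHS}, Zhu \cite{Zhu}, and Gangopadhyay and Sebastian \cite{GS}. Fixing $E$ itself imposes roughly $n^2g$ conditions in place of $g$. In the range of (b), this is comparable to the whole dimension of $\LQ$. Vector bundle extensions with prescribed terms over an elliptic curve are considered in \cite{Ch}.

The proof has three parts. For existence, we degenerate $W$ and $E$ to sums of line bundles, and deform a direct sum of embeddings in rank two. The use of such degenerations is classical (see \cite[\S3]{Ho}, following Ramanathan); what we need is a bound on the degrees of the summands of $W$ which does not grow with $n$.

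The central step concerns the obstructions, which are Higgs fields on $W$ preserving $E$. We show that at a general point of \emph{every} component, a Higgs field, viewed as a quadratic form, retains at least a twentieth of its rank on restriction to $E$ (Proposition \ref{key}). The reason is that a Higgs field violating this forces the existence of another violator of larger rank.

Finally, we restrict embeddings to a subbundle of $E$ of half the rank. The central step shows that every component contains extensions which are general as far as this restriction can detect. Such extensions can be analyzed with the symmetric principal parts of \cite[\S3]{CCH}.

We have not tried to optimize the numerical constants, and we make no claim for other structure groups.

\subsection*{Notation}
Put $\ell=\deg L$, so that $\mu(W)=\ell/2$. For a bundle $V$ we write
\[
V^\vee=V^*\otimes L,\qquad \deg'V=\deg V-\tfrac{\ell}{2}\,\rk V,\qquad \mu'(V)=\mu(V)-\tfrac{\ell}{2}.
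\]
Thus $\deg'V^\vee=-\deg'V$. The \textsl{slopes} of $V$ are those of its Harder--Narasimhan factors. The rank of a map or form is its generic rank. Throughout, $W$ is an arbitrary $L$-valued symplectic bundle of rank $2n$ and $E$ an arbitrary bundle of rank $n$. We set
\[
s=-\mu'_{\max}(E),\quad b=\mu'_{\max}(W),\quad c=\mu_{\max}(E)-\mu_{\min}(E),\quad \kappa=g+1+b+c.
\]
If $E$ and $W$ are semistable, then $\kappa=g+1$.

\section{Spaces of Lagrangian embeddings}

Here we describe the deformation theory of $\Lag(E,W)$ and collect some dimension estimates.

\subsection{Tangent spaces and symplectic extensions}\label{tangent}
The scheme $\Lag(E,W)$ is defined in an open subset of $\Hom(E,W)$ by the equation $j^*\omega=0$. Its expected dimension is
\[
d(E):=\chi(E^*\otimes W)-\chi(\wedge^2E^*\otimes L)=-(n+1)\deg'E-\tfrac12n(3n+1)(g-1).
\]
The open part $\Lag(E,W)^\circ$ is the scheme of sections of a smooth fibration over $C$ whose fibers are homogeneous under the symplectic group. Along a section $j$, the vertical tangent bundle is
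\[
\cT_j=\{v\in E^*\otimes W:\ \omega(v\,\cdot\,,j\,\cdot\,)\text{ is symmetric}\}.
\]
Put $\fg=\Sym^2W\otimes L^{-1}\cong\mathfrak{sp}(W)$ and $\fu=\Sym^2E\otimes L^{-1}$. There are exact sequences
\begin{gather}
0\to\End E\to\cT_j\to\Sym^2E^*\otimes L\to0,\label{T1}\\
0\to\fu\to\fg\to\cT_j\to0,\label{T2}
\end{gather}
and $\chi(\cT_j)=d(E)$.

We use the standard deformation theory of sections \cite[\S I.2 and \S II.1]{Kol}. The tangent space at $j$ is $H^0(\cT_j)$, and every component of $\Lag(E,W)^\circ$ has dimension at least $d(E)$. If $H^1(\cT_j)=0$, then $j$ is a smooth point and extends along any deformation of $(E,W)$. More generally, a smooth map of fibrations induces a map of spaces of sections which is smooth wherever $H^1$ of the relative tangent bundle vanishes.

A pair $(W,j)$ is locally isomorphic to $E\subset E\oplus E^\vee$, whose sheaf of automorphisms restricting to the identity on $E$ is $\fu$. Hence these pairs, the \textsl{symplectic extensions} of $E^\vee$ by $E$, are classified by
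\[
\HH:=H^1(\fu)
\]
(compare \cite[\S3]{CCH}). We write $(W_\xi,j_\xi)$ for the pair with class $\xi$. For fixed $W$, taking the class defines a morphism $\delta\colon\Lag(E,W)^\circ\to\HH$. Up to sign, its derivative is the coboundary map $\partial\colon H^0(\cT_j)\to\HH$ of \eqref{T2}.

By Serre duality, the transpose of $\HH\to H^1(\fg)$ is the restriction of quadratic forms
\[
j^*\colon\ \Lambda:=H^0(\Sym^2W^*\otimes L\Kc)\ \longrightarrow\ H^0(\Sym^2E^*\otimes L\Kc)=\HH^*.
\]
We call the elements of $\Lambda$ \textsl{Higgs fields}; by means of $\omega$, they are also maps $W\to W\otimes\Kc$. From \eqref{T2} we obtain
\begin{equation}\label{obs}
H^1(\cT_j)^*=\Ker(j^*)\qquad\text{and}\qquad\big(\partial H^0(\cT_j)\big)^\perp=j^*\Lambda.
\end{equation}

\subsection{Dimension estimates}
In characteristic zero, $\mu_{\max}$ and $\mu_{\min}$ are additive under tensor products. Let $V$ have Harder--Narasimhan factors of ranks $r_i$ and slopes $\mu_i$, and let $D$ be an effective divisor. We often use the following familiar facts:
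\begin{gather}
H^0(V)\to H^0(V|_D)\ \text{ is surjective if }\ \deg D\le\mu_{\min}(V)-2g+1,\label{ev}\\
h^0(V)\le\textstyle\sum_i r_i\max\{\mu_i+1,0\}.\label{h0}
\end{gather}
By Riemann--Roch, $V$ has a line subbundle of degree at least $\mu(V)-g$ and a quotient line bundle of degree at most $\mu(V)+g$. If $\rk V=2$, then by Nagata's theorem \cite{Na} it has a line subbundle of degree at least $(\deg V-g)/2$.

The next lemma is an elementary variant of the dimension bound in \cite{PR}.

\begin{lemma}\label{quot}
Let $V$ have rank $v$ and slopes in $[\lambda-\beta,\lambda]$. Its subsheaves of rank $u$ and degree $\lambda u-\epsilon$ form a family of dimension at most $v\epsilon+(\beta+1)uv$.
\end{lemma}

\begin{proof}
The tangent space to the Quot scheme at $S$ is $H^0(S^*\otimes V/S)$. The sheaf $S^*\otimes V/S$ has rank at most $uv$ and degree $u\deg V-v\deg S\le v\epsilon$. Modulo torsion, its slopes are at least $-\beta$. Now apply \eqref{h0}, using $\max\{\mu_i+1,0\}\le\mu_i+\beta+1$.
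\end{proof}

\begin{lemma}\label{higgs}
\begin{enumerate}
\item[(a)] If $\theta\in\Lambda$ has rank $u$, then $U=(\Ker\,\theta)^\perp$ is a subbundle of $W$ of rank $u$ with $\deg'U\ge-u(g-1)$.
\item[(b)] For any real $u\ge0$, the Higgs fields of rank at most $u$ form a subset of $\Lambda$ of dimension at most $9nu\kappa$. In particular, $\dim\Lambda\le18n^2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\theta$ is generically nondegenerate on $W/U^\perp\cong U^\vee$. This gives an injection $U^\vee\to U\otimes\Kc$, and (a) follows.

By (a) and Lemma \ref{quot}, the subbundles $U$ arising from Higgs fields of rank $u$ depend on at most $2nu(3b+g)$ parameters. For given $U$, the field $\theta$ is a section of $\Sym^2U\otimes L^{-1}\Kc$. By \eqref{h0}, these sections form a space of dimension at most $u(u+1)(b+g)\le3nu(b+g)$. Adding, we get (b).
\end{proof}

We also need three statements from linear algebra.

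\begin{lemma}\label{linalg}
Let $f,h\colon P\to Q$ be linear maps. Define $\Psi\colon\Sym^2Q^*\to\Sym^2P^*$ by sending $\sigma$ to the quadratic form $x\mapsto\sigma(fx,hx)$.
\begin{enumerate}
\item[(a)] If $f$ and $h$ both have rank at least $p$, then $\rk\Psi\ge p^2/4$.
\item[(b)] If $h$ is surjective, then $\rk\Psi\ge(\rk f)(\dim Q)/6$.
\item[(c)] Let $q$ be a quadratic form of rank $u$ on $\cc^n$, and let $k=\lceil n/2\rceil$. The subspaces on which $q$ vanishes form a locus of codimension at least $nu/8$ in $\Gr(k,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pass to a general subspace of $P$ and a general quotient of $Q$, both of dimension $p$. We may then assume that $h$ is the identity and $f$ is invertible, with eigenvalues $\lambda_i$. The eigenvalues of $\Psi$ are $(\lambda_i+\lambda_{i'})/2$ for $i\le i'$. A general real line through $0\in\cc$ divides the $\lambda_i$ into sets of sizes $p_1$ and $p_2$, and two members of the same set have nonzero sum. Thus $\rk\Psi\ge(p_1^2+p_2^2)/2\ge p^2/4$.

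(b) Put $u=\rk f$ and $m=\dim Q$. The polarization of $\Psi(\sigma)$ determines $\sigma$ on $f(P)\times h(\Ker f)$. These subspaces have dimensions $u$ and at least $m-u$, so $\rk\Psi\ge u(m-u)/2$. This suffices if $u\le2m/3$. Otherwise, use (a).

(c) Suppose that the image of an isotropic subspace modulo $\Ker\,q$ has dimension $t$. Then $t\le u/2 \le k$, and such subspaces form a locus of codimension
\[
(k-t)(u-t)+\frac{t(t+1)}2\ \ge\ \frac{(k-t)u}2+\frac{t^2}2\ \ge\ \frac{ku}2-\frac{u^2}8\ \ge\ \frac{nu}8.\qedhere
\]
\end{proof}

\section{Isotropic flags and existence of embeddings}

In this section we put $t_0=g+1+\lceil b\rceil$, and prove the following.

\begin{theorem}\label{existence}
If $s\ge120\,t_0$, then $\Lag(E,W)^\circ$ is nonempty.
\end{theorem}

\subsection{Flags with bounded quotients}
For $E$, a one-sided bound will be enough.

\begin{lemma}\label{flagE}
Every subbundle of $E$ has a complete flag whose quotients $L_i$ satisfy $\deg'L_i\le g-s$.
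\end{lemma}

\begin{proof}
A subbundle $F$ has $\mu'(F)\le-s$, so it has a quotient line bundle as required. Continue with the kernel.
\end{proof}

For $W$ we need bounds on both sides.

\begin{prop}\label{flagW}
The bundle $W$ has a Lagrangian subbundle with a complete flag whose quotients $M_i$ satisfy $|\deg'M_i|\le12t_0$.
\end{prop}

\begin{proof}
Choose line bundles $B$ and $A$, with $\deg'B=\beta$ and $\deg'A=-a$, such that
\[
t_0<\beta\le t_0+1\qquad\text{and}\qquad3\beta+7g\le a<3\beta+7g+1.
\]
Then $\Hom(B,W)=0$ and $a\le10t_0$.

\smallskip
\noindent\textbf{Claim.} \textit{Let $W$ be any symplectic bundle of rank $2n\ge24$ with $\Hom(B,W)=0$. Then a general $\iota\colon A\to W$ is a bundle injection with $\Hom(B,W/A)=0$.}
\smallskip

By Riemann--Roch, $\mu'_{\max}(W)\le\beta+g-1$. Put $t_1=(a+\beta+g)/2$. Since $t_1\le a-\beta-3g$, by \eqref{ev} the sections of $A^{-1}\otimes W$ surject onto its restriction to any divisor of degree at most $t_1$. In particular, a general $\iota$ vanishes nowhere. We must show that it induces an injection $H^1(B^{-1}A)\to H^1(B^{-1}\otimes W)$.

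A nonzero $\eta\in H^1(B^{-1}A)$ defines an extension of $B$ by $A$. By Nagata's theorem, some $B(-D)$ with $\deg D\le t_1$ lifts to this extension. Thus $\eta$ is the class of a principal part $p\in H^0(B^{-1}A(D)|_D)$. Shrinking $D$, we may assume that $p$ is a generator at each point of $D$. Put $t=\deg D$. The pairs $(D,p)$, with $p$ taken up to scalar, depend on $2t-1$ parameters.

Now $\iota$ kills $\eta$ exactly when $\iota p$ comes from $H^0(B^{-1}\otimes W(D))$. As $\iota\mapsto\iota p$ is surjective onto a space of dimension $2nt$, this condition has codimension
\[
2nt-h^0(B^{-1}\otimes W(D)).
\]
Take $D'\le D$ of degree $t'=\min\{t,t_0\}$. Since $\deg'B(-D')>0$, any two maps $B(-D')\to W$ have orthogonal images. They therefore all factor through one isotropic subbundle. This has rank at most $n$ and admits no nonzero map from $B$, so $h^0(B^{-1}\otimes W(D'))\le nt'$. Hence $h^0(B^{-1}\otimes W(D))\le nt'+2n(t-t')$, and the codimension is at least $nt'$. Finally $nt'\ge2t$, because $n\ge12$ and $2t_1\le12t_0$. This proves the Claim.

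Since $A^\perp/A\subset W/A$, we may replace $W$ by $A^\perp/A$ and repeat until the rank is at most $22$. From then on, at each step we take a line subbundle of maximal degree, and form the symplectic reduction along it. Let $d_1,d_2,\dots$ be the values of $\deg'$ on these line bundles; there are at most eleven. We have $d_i\ge-g$ and $d_1\le\beta+g-1$. Nagata's theorem, applied to the rank two bundle formed by two consecutive steps, gives $d_{i+1}\le d_i+g$. Thus $d_i\le t_0+11g\le12t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}
Take the flags of Lemma \ref{flagE} and Proposition \ref{flagW}, and extend the latter by orthogonal complements. Degeneration to the associated graded bundles gives a family of pairs over $\mathbb A^1$. It is isomorphic to $(E,W)$ away from $0$, and its special member is
\[
E_0=\bigoplus_{i=1}^nL_i,\qquad W_0=\bigoplus_{i=1}^nW_i,\qquad W_i=M_i\oplus M_i^\vee.
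\]
The $W_i$ are mutually orthogonal symplectic bundles of rank two. It suffices to find $j\in\Lag(E_0,W_0)^\circ$ with $H^1(\cT_j)=0$.

By \eqref{ev}, a map $\iota_i\colon L_i\to W_i$ can be prescribed arbitrarily at any $105t_0$ points. Choose the $\iota_i$ general, and let $j$ be their direct sum. This is a Lagrangian bundle injection. By \eqref{obs}, we must show that no nonzero Higgs field on $W_0$ vanishes on $j(E_0)$.

This can be checked on each block $\theta\colon W_i\otimes W_{i'}\to L\Kc$, where $\theta$ is symmetric if $i=i'$. By \eqref{h0}, such blocks form a space of dimension at most $4(24t_0+2g)\le104t_0$. For a fixed $\theta\ne0$, evaluate at $105t_0$ points where $\theta$ is nonzero. We see that the condition $\theta(\iota_i,\iota_{i'})=0$ has codimension at least $105t_0$. Hence a general choice of the $\iota_i$ satisfies it for no $\theta\ne0$. \qed

\section{Irreducibility of spaces of Lagrangian embeddings}

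We now come to the main result. Together with Theorem \ref{existence}, it contains Theorem \ref{intro}.

\begin{theorem}\label{main}
Let $W$ be an arbitrary symplectic bundle of rank $2n$ and $E$ an arbitrary bundle of rank $n$.
\begin{enumerate}
\item[(a)] If $s\ge10^5\kappa$, then $\Lag(E,W)^\circ$ is a nonempty irreducible normal local complete intersection of dimension $d(E)$. Its singular locus has codimension greater than $n\kappa$.
\item[(b)] If $s\ge10^5n\kappa$, then $\Lag(E,W)$ is an irreducible and reduced local complete intersection of dimension $d(E)$.
\end{enumerate}
\end{theorem}

Before the proof, we give two consequences and discuss the bounds.

\begin{cor}\label{flat}
\begin{enumerate}
\item[(a)] Let $E$ be semistable with $s\ge10^5(g+1)$. Over the stack of semistable $L$-valued symplectic bundles of rank $2n$, the classifying map $\xi\mapsto W_\xi$ from $H^1(\Sym^2E\otimes L^{-1})$ is flat and surjective, with irreducible normal fibers.
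\item[(b)] Let $W$ be arbitrary, and suppose that $e/n+\ell/2\ge10^5(g+1+b)$. Consider the locus of semistable subbundles in $\LQ$. Its classifying map to the stack of semistable bundles of rank $n$ and degree $-e$ is flat and surjective, with irreducible normal fibers.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases the source and target are smooth; for the source in (b), see \cite[Proposition 2.4]{CCH}. Their dimensions differ by $d(E)$, by \eqref{T2} and \eqref{T1} respectively. The fibers are the schemes $\Lag(E,W)^\circ$. These have dimension $d(E)$ by Theorem \ref{main}, and flatness follows.
\end{proof}

\begin{prop}\label{sharp}
Suppose $g\ge2$, and let $E$ be semistable.
\begin{enumerate}
\item[(a)] If $s<g-1$, then $\Lag(E,W)^\circ$ is empty for general $W$.
\item[(b)] Let $L=\Oc$ and $W=\Oc^{\oplus2n}$. If $10^5(g+1)\le s\le(n+1)g/2$, then $\Lag(E,W)$ is reducible.
\end{enumerate}
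\end{prop}

\begin{proof}
(a) Suppose that $E$ is a Lagrangian subbundle of a general stable symplectic bundle. Then $s>0$ and $\HH$ dominates the moduli space. Therefore
\[
\tfrac12n(n+1)(2s+g-1)\ \ge\ n(2n+1)(g-1),
\]
which gives $s\ge\frac{3n+1}{2n+2}(g-1)\ge g-1$.

(b) The injections of $E$ into constant Lagrangian subbundles $\Oc^{\oplus n}\subset W$ are not saturated. They form a family of dimension
\[
\tfrac12n(n+1)+n^2(s-g+1)\ =\ d(E)+n\left(\tfrac12(n+1)g-s\right)\ \ge\ d(E).
\]
This family cannot lie in the boundary of $\Lag(E,W)^\circ$, which is nonempty of dimension $d(E)$.
\end{proof}

\noindent\textbf{For the rest of the paper, we assume that $s\ge10^5\kappa$.}

\subsection{Higgs fields at a general embedding}
The following is the key step. We allow an elementary transformation $\bE$ of $E$, in order to handle saturations later.

\begin{prop}\label{key}
Let $\bE\supseteq E$ be a bundle of rank $n$, and put $z=\deg\bE-\deg E$. Let $Y\subseteq\Lag(\bE,W)^\circ$ be an irreducible subvariety with $\dim Y\ge d(\bE)-n\kappa$. Then, for general $j\in Y$, every $\theta\in\Lambda$ satisfies
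\[
\rk\theta\ \le\ \max\{\,20\,\rk(j^*\theta),\ 1000z/s\,\}.
\]
\end{prop}

We defer the proof to \S\ref{proofkey}, and first deduce the theorem.

\begin{cor}\label{normal}
The scheme $\Lag(E,W)^\circ$ is a normal local complete intersection of pure dimension $d(E)$, whose singular locus has codimension greater than $n\kappa$.
\end{cor}

\begin{proof}
By \eqref{obs} and Proposition \ref{key} with $z=0$, the locus where $H^1(\cT_j)\ne0$ has dimension less than $d(E)-n\kappa$. Every component has dimension at least $d(E)$, and so is generically smooth of dimension $d(E)$. Both $E^*\otimes W$ and $\wedge^2E^*\otimes L$ have vanishing $H^1$, so the equations $j^*\omega=0$ define a complete intersection. Normality follows from Serre's criterion.
\end{proof}

\subsection{An auxiliary subbundle}
If $n=1$, then $\Lag(E,W)$ is open in a vector space, and there is nothing more to prove. Assume that $n\ge2$, and put $k=\lceil n/2\rceil$ and $m=n-k\ge n/3$. Choose a line bundle $A$ with
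\[
\deg'A=\alpha-s,\qquad1500\kappa\le\alpha<1500\kappa+1,
\]
and let $N=A^{\oplus m}$. As $E^*\otimes N$ is globally generated and $m<n$, a general $\pi\colon E\to N$ is surjective. We obtain a sequence
\[
0\to F\to E\xrightarrow{\ \pi\ }N\to0.
\]
Let $\overline\HH$ be the cokernel of $H^1(\Sym^2F\otimes L^{-1})\to\HH$. Its dual consists of the forms in $\HH^*$ which vanish on $F$.

\begin{prop}\label{dominant}
If $\pi$ is general, then every component of $\Lag(E,W)^\circ$ dominates $\overline\HH$ under $\delta$.
\end{prop}

\begin{proof}
Fix a general point $j$ of a component. By Proposition \ref{key} and \eqref{obs}, it is a smooth point. The derivative at $j$ of the map to $\overline\HH$ is surjective if no nonzero $q\in j^*\Lambda$ vanishes on $F$.

By Proposition \ref{key} and Lemma \ref{higgs}, the forms of rank $u\ge1$ in $j^*\Lambda$ depend on at most $180nu\kappa$ parameters. Fix such a form $q$. By \eqref{ev}, we can prescribe $\pi$ arbitrarily at $\lfloor\alpha-2g+1\rfloor\ge1498\kappa$ points, which we choose so that $q$ has rank $u$ at each of them. By Lemma \ref{linalg} (c), the surjections $\pi$ with $q|_F=0$ have codimension at least
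\[
1498\kappa\cdot nu/8\ >\ 180nu\kappa.
\]
Hence a general $\pi$ works for this component. There are finitely many components.
\end{proof}

Fix such a $\pi$, and a flag $0=F_0\subset F_1\subset\dots\subset F_k=F$ with quotients $L_i$ as in Lemma \ref{flagE}. Let $\cE$ be the scheme of isotropic bundle injections $F\to W$ such that
\begin{equation}\label{goodF}
H^1(L_i^{-1}\otimes F_{i-1}^\perp)=0\qquad\text{for }1\le i\le k.
\end{equation}

\begin{lemma}\label{base}
The scheme $\cE$ is smooth, and is irreducible if it is nonempty.
\end{lemma}

\begin{proof}
Suppose that an isotropic bundle injection of $F_{i-1}$ is given. As $L_i$ has rank one, an extension to $F_i$ is isotropic exactly when it takes values in $F_{i-1}^\perp$. By \eqref{goodF}, such extensions exist. They form a torsor over $H^0(L_i^{-1}\otimes F_{i-1}^\perp)$, which has constant dimension. Thus $\cE$ is obtained from a point by repeatedly taking an affine bundle and passing to an open subset.
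\end{proof}

We shall study the restriction map $r\colon j\mapsto j|_F$. Its relative deformation theory is governed by the subbundle $\cT_{j,F}\subset\cT_j$ of maps vanishing on $F$. This is an extension
\begin{equation}\label{TF}
0\to N^*\otimes E\to\cT_{j,F}\to\Sym^2N^*\otimes L\to0,
\end{equation}
whose coboundary map is multiplication by $\delta(j)$.

\begin{definition}
A Lagrangian bundle injection $j$ of $E$ into a symplectic bundle is \textsl{free} if $H^1(\cT_{j,F}(-x))=0$ for all $x\in C$.
\end{definition}

Freeness is an open condition. It implies that $H^1(\cT_{j,F})=0$, and so that $r$ is smooth at $j$.

\subsection{General symplectic extensions}
For $\xi\in\HH$, write $M_\xi=F^\perp\subset W_\xi$ and $W'_\xi=M_\xi/F$. Then $M_\xi$ is an extension of $N^\vee$ by $E$, and $W'_\xi$ is a symplectic extension of $N^\vee$ by $N$.

\begin{lemma}\label{generalxi}
For general $\xi\in\HH$, the embedding $j_\xi$ is free, and $H^1(L_i^{-1}\otimes M_\xi)=0$ for all $i$.
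\end{lemma}

\begin{proof}
The bundle $\Sym^2N^*\otimes L(-x)$ is a sum of line bundles of degree $2(s-\alpha)-1$. It has no $H^1$, and its sections $\sigma$ can be prescribed at any $\lceil s\rceil$ points. By \eqref{TF} and Serre duality, $j_\xi$ fails to be free only if, for some $x$ and some nonzero $\varphi\colon E\to N\otimes\Kc(x)$, the class $\xi$ annihilates all the quadratic forms $\sigma(\varphi\,\cdot\,,\pi\,\cdot\,)\in\HH^*$.

Let $u=\rk\varphi$. By Lemma \ref{linalg} (b), these forms span a space of dimension at least
\[
s\,um/6\ \ge\ snu/18\ >\ 5000nu\kappa.
\]
On the other hand, the saturated image $S$ of $\varphi$ has $\mu'(S)\ge-s-c$. By Lemma \ref{quot}, it depends on at most $mu(\alpha+c+2g)$ parameters. By \eqref{h0}, we have $\dim\Hom(E,S)\le nu(\alpha+c+2g)$. The pairs $(x,\varphi)$ therefore depend on at most $1+2nu(\alpha+2\kappa)<3100nu\kappa$ parameters. Hence a general $j_\xi$ is free.

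Similarly, $L_i^{-1}\otimes N^\vee$ has no $H^1$, and has at least $ms$ independent sections. If $H^1(L_i^{-1}\otimes M_\xi)\ne0$, then $\xi$ annihilates the products of all these sections with some nonzero element of $H^0(L_i\Kc\otimes E^*)$. The products form a subspace of $\HH^*$ of dimension at least $ms$, whereas $h^0(L_i\Kc\otimes E^*)\le n(c+3g)<ms$. This proves the second statement.
\end{proof}

Let $R_\xi\subset\Lag(E,W_\xi)^\circ$ be the scheme of free embeddings which agree with $j_\xi$ on $F$.

\begin{prop}\label{fiber}
For general $\xi\in\HH$, the scheme $R_\xi$ is irreducible.
\end{prop}

\begin{proof}
As $H^0(\fu)=0$, there is a universal extension over $\HH$. The $R_\xi$ are the fibers of a morphism $R\to\HH$, which is smooth by freeness. By Lemma \ref{generalxi}, it has the rational section $\xi\mapsto j_\xi$. It is enough to prove that $R$ is irreducible. Indeed, the generic fiber is then smooth and connected with a rational point, and so is geometrically irreducible.

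A point $(\xi,j)$ of $R$ induces a Lagrangian bundle injection $\nu\colon N\to W'_\xi$. Let $\gamma\colon N\to N^\vee$ be its composition with the projection. Write $\Gamma\subset\Hom(N,N^\vee)$ for the open set where $\det\gamma$ is nonzero and has simple zeros, and $R^\circ\subset R$ for its inverse image.

\smallskip
\noindent\textit{Step 1: $R^\circ$ is dense in $R$.}
By freeness and \eqref{TF}, the evaluation map from $R_\xi\times C$ to the Lagrangian Grassmannian bundle $\LG(W'_\xi)$ is smooth. The zero scheme of $\det\gamma$ is the pullback of the divisor of Lagrangian subspaces meeting $N$. This divisor is locally defined by the determinant of a generic symmetric matrix, so it is smooth away from a locus of codimension at least two in $\LG(W'_\xi)$. The pullback of that locus dominates no component of $R_\xi$. By generic smoothness, $\gamma\in\Gamma$ at a general point of each component of $R_\xi$.

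\smallskip
\noindent\textit{Step 2: the pairs $(W'_\xi,\nu)$.}
Here we use the construction of \cite[\S3]{CCH}. For $\gamma\in\Gamma$, composition with $\gamma$ embeds $\fu':=\Sym^2N\otimes L^{-1}$ in $\End N$. Let $S_\gamma$ be its saturation. Near a zero of $\det\gamma$ with local parameter $w$, it is generated over $\fu'$ by one element of the form $(\eta\otimes\eta)/w$. Hence the spaces $H^0(S_\gamma/\fu')$ form a vector bundle $\cP$ over $\Gamma$.

In a local Lagrangian splitting $W'_\xi\cong N\oplus N^\vee$, an isotropic lifting of $\gamma$ has the form $(p\gamma,\gamma)$, where $p$ is a local section of $S_\gamma$. A change of splitting adds a section of $\fu'$ to $p$. Consequently the points $(\gamma,p)$ of $\cP$ classify the symplectic extensions $W'_p$ of $N^\vee$ by $N$ equipped with an isotropic lifting $\nu_p$ of some $\gamma\in\Gamma$. Taking the extension class gives a morphism $\cP\to H^1(\fu')$.

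\smallskip
\noindent\textit{Step 3: lifting to $E$.}
The linear map $\HH\to H^1(\fu')$ is surjective, with kernel $H^1(\fk)$, where $\fk=\Ker(\fu\to\fu')$. Thus $\cP\times_{H^1(\fu')}\HH$ is an affine bundle over $\cP$. At a point $(\gamma,p,\xi)$ of it, there is an isomorphism of symplectic extensions $W'_p\cong W'_\xi$, which is unique because $H^0(\fu')=0$. The map $\nu_p$ lifts to a map $j\colon E\to M_\xi$ extending the inclusion of $F$ if and only if
\begin{equation}\label{lift}
\nu_p^*[M_\xi]=[E]\qquad\text{in }\Ext^1(N,F).
\end{equation}
Such a lifting is automatically isotropic, and it is unique because $\Hom(N,F)=0$.

Adding a cocycle $\tau$ with values in $\fk$ to $\xi$ amounts to regluing $W_\xi$ by $1+\tau$. This preserves $M_\xi$ and acts trivially on $F$ and on $W'_\xi$. It changes $[M_\xi]\in\Ext^1(W'_\xi,F)$ by the class of the composition $W'_\xi\to N^\vee\xrightarrow{\tau}F$. Therefore, for fixed $(\gamma,p)$, the left side of \eqref{lift} is an affine function of $\xi$, with linear part
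\[
H^1(\fk)\longrightarrow\Ext^1(N^\vee,F)\xrightarrow{\ \gamma^*\ }\Ext^1(N,F).
\]
The first arrow is surjective because $\fk\to F\otimes N\otimes L^{-1}$ is surjective. The second is surjective because $\gamma$ is injective. So the solutions of \eqref{lift} form an affine bundle over the irreducible variety $\cP$. An open subset of this bundle maps onto $R^\circ$. Hence $R^\circ$ is irreducible, and by Step 1 so is $R$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(a) By Theorem \ref{existence} and Corollary \ref{normal}, only irreducibility remains. Call $\xi\in\HH$ \textsl{good} if it satisfies the conclusions of Lemma \ref{generalxi} and Proposition \ref{fiber}. These conditions depend only on the inclusion $E\subset M_\xi$ and the restriction of the symplectic form to $M_\xi$. Regluing by a cocycle in $\Sym^2F\otimes L^{-1}$ changes neither. Hence the good classes contain the inverse image of a dense open subset of $\overline\HH$.

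By Proposition \ref{dominant}, each component $X$ of $\Lag(E,W)^\circ$ has a dense open subset $X'$ on which $\delta(j)$ is good. For $j\in X'$, the quotient $F_{i-1}^\perp/F^\perp$ is filtered by line bundles $L_{i'}^\vee$, and $\deg(L_i^{-1}\otimes L_{i'}^\vee)\ge2s-2g>2g-2$. Thus \eqref{goodF} holds, and $r(j)\in\cE$. Since $j$ is free, $r$ is smooth at $j$. So $r(X')$ is a nonempty open subset of $\cE$.

Let $X_1$ and $X_2$ be components. By Lemma \ref{base}, there are $j_1\in X'_1$ and $j_2\in X'_2$ with $r(j_1)=r(j_2)$. Both lie in $R_{\delta(j_1)}$, which is irreducible. As distinct components of a normal scheme are disjoint, $X_1=X_2$.

(b) Counting equations, we see that every component of $\Lag(E,W)$ has dimension at least $d(E)$. It suffices to show that the nonsaturated maps form a locus of smaller dimension. For then $\Lag(E,W)$ is an irreducible, generically reduced local complete intersection, and so is reduced.

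Consider the maps whose image has colength $z\ge1$ in its saturation $\bE$. The possible $\bE\supset E$ correspond to torsion quotients of $E^*$ of length $z$, and so depend on $nz$ parameters. Fix $\bE$, and let $j$ be a general point of a component $Y$ of $\Lag(\bE,W)^\circ$. By Proposition \ref{key}, every element of $\Ker(j^*)$ has rank at most $1000z/s$. By \eqref{obs} and Lemma \ref{higgs},
\[
h^1(\cT_j)\ \le\ 9000\,n\kappa z/s\ <\ z.
\]
Since $d(\bE)=d(E)-(n+1)z$, it follows that $nz+\dim Y\le d(E)-z+h^1(\cT_j)<d(E)$. \qed

\subsection{Proof of Proposition \ref{key}}\label{proofkey}
In this subsection, $\fu$, $\HH$ and $\cT_j$ are formed using $\bE$.

Call a pair $(j,\theta)\in Y\times\Lambda$ \textsl{exceptional} if it violates the asserted inequality. This is a constructible condition. Suppose that the exceptional pairs dominate $Y$. Let $\rho\ge1$ be the largest integer such that those with $\rk\theta=\rho$ dominate $Y$, and choose an irreducible variety $\tY$ of such pairs dominating $Y$. After shrinking, we may assume that:
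\begin{itemize}
\item no exceptional pair has $\rk\theta>\rho$;
\item $Y$ and the map $\tY\to Y$ are smooth;
\item the sheaves introduced below vary in flat families over $\tY$.
\end{itemize}
Let $(j,\theta)$ be a general point of $\tY$, and put $\rho_0=\rk(j^*\theta)$. Then
\begin{equation}\label{small}
\rho_0<0.05\rho\qquad\text{and}\qquad z<0.001s\rho.
\end{equation}

\subsubsection{The subsheaves attached to an exceptional pair}
Put $U=(\Ker\,\theta)^\perp$. Let $I=U\cap\bE$, and let $J$ be the image of $U$ in $W/\bE=\bE^\vee\subseteq E^\vee$. Write $\rho_1=\rk I$ and $\rho_2=\rk J$, so that $\rho_1+\rho_2=\rho$.

The map $\bE\to W/U^\perp=U^\vee$ is, up to sign, the transpose of $U\to\bE^\vee$, and so has rank $\rho_2$. As $\theta$ is generically nondegenerate on $U^\vee$, we get
\[
\rho_0\ \ge\ 2\rho_2-\rho\ =\ \rho_2-\rho_1.
\]
The bounds on the slopes of $E$ and $E^\vee$ show that the numbers
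\[
\epsilon_1=-s\rho_1-\deg'(I\cap E)\qquad\text{and}\qquad\epsilon_2=(s+c)\rho_2-\deg'J
\]
are nonnegative. Since $\deg'I+\deg'J=\deg'U$, Lemma \ref{higgs} (a) gives
\[
0\ \le\ \epsilon_1+\epsilon_2\ \le\ s(\rho_2-\rho_1)+\kappa\rho+z.
\]
By \eqref{small}, we have $\kappa\rho+z\le0.002s\rho$. It follows that
\begin{equation}\label{numerics}
\epsilon_1+\epsilon_2\le0.052\,s\rho\qquad\text{and}\qquad0.499\rho\le\rho_2\le0.525\rho.
\end{equation}

\subsubsection{The case $\rho>n$}
Let $G\subset\bE$ be the kernel of $j^*\theta$. Since $\bE$ is Lagrangian, $\theta\colon W\to W\otimes\Kc$ restricts to a map $f\colon G\to\bE\otimes\Kc$. Its rank is at least $\rho_2-\rho_0>0.449n$.

Let $Y_\theta\subset Y$ be the fiber of $\tY\to\Lambda$ through our general point. By Lemma \ref{higgs},
\begin{equation}\label{lower}
\dim_j Y_\theta\ \ge\ d(\bE)-n\kappa-18n^2\kappa.
\end{equation}
Let $v\in H^0(\cT_j)$ be tangent to $Y_\theta$, and let $\sigma$ be its image under \eqref{T1}, viewed in $H^0(\Sym^2E^*\otimes L)$. The rank of $j^*\theta$ is constant along $Y_\theta$, so its derivative in the direction $v$ vanishes on $G$. This means that $\sigma(x,fx)=0$ for all local sections $x$ of $G$.

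By Lemma \ref{linalg} (a), this imposes at least $(0.449n)^2/4>n^2/20$ linear conditions on $\sigma$ at a general point of $C$. By \eqref{ev}, the conditions at $\lceil s\rceil$ such points are independent. Hence
\[
\dim_j Y_\theta\ \le\ h^0(\End\bE)+\chi(\Sym^2E^*\otimes L)-sn^2/20.
\]
Now $d(\bE)=\chi(\End\bE)+\chi(\Sym^2E^*\otimes L)-(n+1)z$. The sheaf $\bE^*\otimes E$ has colength $nz$ in both $\End E$ and $\End\bE$, so
\[
h^1(\End\bE)\ \le\ h^1(\End E)+nz\ \le\ 2n^2\kappa+nz.
\]
Comparing with \eqref{lower}, we obtain $sn^2/20\le21n^2\kappa+3nz$. This is impossible, because $\kappa\le10^{-5}s$ and, by \eqref{small}, $z<0.002sn$.

\subsubsection{The case $\rho\le n$: conormal vectors of low rank}
Let $\HH_{I,J}$ be the kernel of the natural map
\[
\HH\longrightarrow\Ext^1(\bE^\vee,\bE)\longrightarrow\Ext^1(J,\bE/I).
\]
It contains $\delta(j)$, since $U/I\subset W/I$ is a lifting of $J$. Its annihilator $\cD_0\subset\HH^*$ consists of the symmetrizations of the elements of $\Hom(\bE/I,J\otimes\Kc)$, regarded as bilinear forms on $\bE$. In particular,
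\begin{equation}\label{lowrank}
\text{every form in $\cD_0$ has rank at most }2\rho_2\le1.05\rho.
\end{equation}

We estimate $\dim\cD_0$. We have
\[
\deg'J\ge s\rho_2-\epsilon_2\qquad\text{and}\qquad\deg'(\bE/I)\le-s(n-\rho_1)+\epsilon_1+z.
\]
By Riemann--Roch,
\[
\dim\Hom(\bE/I,J\otimes\Kc)\ \ge\ (2s-1)\rho_2(n-\rho_1)-n(\epsilon_1+\epsilon_2+z).
\]
An element with zero symmetrization is a section of $\wedge^2\overline J\otimes L^{-1}\Kc$, where $\overline J$ is the saturation of $J$ in $E^\vee$. By \eqref{h0}, these form a space of dimension at most $\rho_2^2(s+\kappa)$. Therefore
\[
\dim\cD_0\ \ge\ s\rho_2(2n-2\rho_1-\rho_2)-2\kappa n\rho-n(\epsilon_1+\epsilon_2+z).
\]
As $\rho\le n$, we have $2n-2\rho_1-\rho_2=2(n-\rho)+\rho_2\ge0.499n$. By \eqref{small} and \eqref{numerics},
\[
\dim\cD_0\ \ge\ (0.249-0.001-0.053)\,sn\rho\ =\ 0.195\,sn\rho.
\]

Let $T\subset H^0(\cT_j)$ be the tangent space to $Y$, and put $\cC=(\partial T)^\perp\subset\HH^*$. The pair $(I,J)$ is determined by the subsheaves $I\cap E\subset E$ and $J\subset E^\vee$. By Lemma \ref{quot}, as we move in $\tY$ it varies in a family of dimension at most
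\[
n(\epsilon_1+\epsilon_2)+(c+1)n\rho\ \le\ 0.053\,sn\rho.
\]
Along the locus in $\tY$ where $(I,J)$ is constant, the class $\delta(j)$ remains in the linear subspace $\HH_{I,J}$. As $\tY\to Y$ is smooth, it follows that $\partial$ maps a subspace of $T$ of codimension at most $0.053sn\rho$ into $\HH_{I,J}$. Consequently $\cD:=\cD_0\cap\cC$ satisfies
\begin{equation}\label{bigD}
\dim\cD\ \ge\ 0.14\,sn\rho.
\end{equation}

\subsubsection{The case $\rho\le n$: conclusion}
We show that most of $\cD$ comes from Higgs fields. By \eqref{T2}, the kernel of $\partial$ has dimension $h^0(\fg)-h^0(\fu)$, and $d(\bE)=\chi(\fg)-\chi(\fu)$. Hence
\[
\dim\partial T\ \ge\ d(\bE)-n\kappa-h^0(\fg)+h^0(\fu)\ =\ \dim\HH-\dim\Lambda-n\kappa.
\]
That is, $\dim\cC\le\dim\Lambda+n\kappa$. By \eqref{obs}, we have $j^*\Lambda\subset\cC$. The kernel $\Lambda'$ of the induced map $\Lambda\to\cC/\cD$ therefore satisfies, by \eqref{bigD},
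\[
\dim\Lambda'\ \ge\ \dim\cD-n\kappa\ \ge\ 0.13\,sn\rho.
\]

Let $\theta'\in\Lambda'$. If $(j,\theta')$ is exceptional, then $\rk\theta'\le\rho$ by the choice of $\rho$. If it is not, then \eqref{small} and \eqref{lowrank} give $\rk\theta'\le21\rho$. In either case $\rk\theta'\le21\rho$, so Lemma \ref{higgs} yields
\[
\dim\Lambda'\ \le\ 189\,n\rho\kappa\ <\ 0.002\,sn\rho.
\]
This contradiction proves Proposition \ref{key}, and completes the proof of Theorem \ref{main}. \qed

\end{document}
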